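# Nearest neighbor exploration and Wishart's cluster tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wishart's cluster tree, the hierarchy behind DBSCAN and HDBSCAN, keeps the sample points that have $k$ neighbors within distance $r$ and links those at distance at most $r$. Its known guarantees in $\mathbb R^d$ require either $k$ exponential in $d$ or a linking radius enlarged to $\alpha r$ with $\alpha\ge\sqrt2$. Chaudhuri and Dasgupta (2010) asked whether $\alpha=1$ and $k$ of order $d\log n$ suffice. The question is settled by following a martingale along the exploration of a connected component. First, for every $\alpha\in[1,2]$, the tree is shown to recover all salient clusters when $k$ exceeds $\log n$ times a constant that does not depend on the dimension. Second, the sample size it needs is determined up to a factor $C^d$, with $C$ absolute: the width $\sigma$ of the clusters acts as $\omega\sigma$, where $\omega^2=\min\{1,\log\alpha+d^{-1}\log k\}$. Wishart's method is thus consistent with logarithmic $k$, but it matches the sample size of the enlarged versions only when $k$ is exponential in $d$. The positive result extends to the ordinary and mutual nearest neighbor graphs.

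**Primary** 62H30, 62G20; **secondary** 60D05

**Keywords:** Cluster tree, concentration inequality, isoperimetry, nearest neighbor algorithm, random geometric graph

## 1 Introduction

Density-based clustering looks for the connected components of the level sets of a density. These form a hierarchy, called the cluster tree, which presumes neither the number nor the shape of the clusters. Single linkage does not estimate it consistently in dimension two or more (Hartigan, 1981; Penrose, 1995), because thin chains of points cross the valleys between clusters. Wishart (1969) proposed to discard the points in sparse regions by means of their nearest neighbor radius. His rule defines the core clusters of DBSCAN (Ester et al., 1996) and the hierarchy on which HDBSCAN is built (Campello et al., 2013).

Given $X_1,\ldots,X_n$ in $\mathbb R^d$ and $2\le k\le n$, let $\hat r_k(X_i)$ be the radius of the smallest closed ball centered at $X_i$ that contains $k$ sample points, $X_i$ included. For $\alpha\ge1$ and $r>0$, let $G_r$ be the graph with

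$$
\text{vertices } \{X_i:\hat r_k(X_i)\le r\},\qquad \text{edges } \{(X_i,X_j):\|X_i-X_j\|\le\alpha r\}.
$$

The estimated tree consists of the components of $G_r$ as $r$ grows. Wishart's method is the case $\alpha=1$.

The general scheme, known as robust single linkage, is due to Chaudhuri and Dasgupta (2010). Consider clusters of width $\sigma$ and density at least $\lambda$, separated by a valley of relative depth $\epsilon$. They proved that such clusters are recovered when $\sqrt2\le\alpha\le2$, $k$ is of order $\epsilon^{-2}d\log n$, and

$$
n\ \ge\ \frac{(1+\epsilon/2)\,k}{V_d\,\lambda\,(\sigma/2)^d},\tag{1}
$$

where $V_d$ is the volume of the unit ball. For $\alpha=1$ their analysis needs $k$ exponential in $d$. They posed as an open problem whether $\alpha=1$ and $k\sim d\log n$ yield consistency; see also Chaudhuri et al. (2014). Later work treats nearest neighbor graphs (Kpotufe and von Luxburg, 2011), manifolds (Balakrishnan et al., 2013; Jiang, 2017), stronger notions of convergence (Eldridge et al., 2015) and smooth densities (Wang et al., 2019). To our knowledge, each of these analyses either enlarges the linking radius or lets its constants depend on the dimension.

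The obstacle is geometric. If balls of radius $r$ hold about $k$ points, balls of radius $r/2$ hold about $2^{-d}k$, so most are empty and covering arguments fail. Walking greedily toward a target fails too: near the target, only an exponentially small part of a ball is closer to it than the center is.

Our approach has a parallel in the nearest neighbor empirical process of Portier (2021). There the neighbors of a point are treated as a sample from a local law. The sum of a test function over them is split into a centered process and a local mean, and the random radius is replaced by a deterministic one, uniformly over balls. We work with a test function that measures how much new space a neighbor covers.

Start from a point $x$ and the region $R_0=B(x,r)$, and inspect the sample inside the covered region, one point at a time. At step $j$, a set $E_j$ is inspected, a point $x_{j+1}$ is found, and its ball is added to $R_j$. Let $\nu$ be the mean measure of the sample and $g_j(z)=\nu(B(z,r)\setminus R_j)$. The final region $D$ satisfies

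$$
\nu(D)-\nu(R_0)=\sum_j\Big\{g_j(x_{j+1})-\int_{E_j}g_j\,d\nu\Big\}+\sum_j\int_{E_j}g_j\,d\nu .\tag{2}
$$

The first sum is a centered process. The second is at least the expected number of edges that would leave a fixed set $D$. The exploration is therefore unlikely to stop at a set with a large boundary, and isoperimetry shows that every set of moderate size has one.

The paper has two main results, both expressed through

$$
\omega=\min\Big\{1,\ \sqrt{\log\alpha+d^{-1}\log k}\Big\}.\tag{3}
$$

- **(i) Recovery with logarithmic $k$.** For all $\alpha\in[1,2]$ and $k\ge C\epsilon^{-2}\log(n/\delta)$, with $C$ absolute, the clusters are recovered with probability at least $1-\delta$ under condition (1) with $\sigma/2$ replaced by $\omega\sigma/40$. This answers the open problem positively, and with a factor $d$ to spare in $k$.
- **(ii) A matching lower bound.** When $\omega\le1/5$, there are densities for which condition (1) holds with $\sigma/2$ replaced by $10\,\omega\sigma$, and yet no level of the tree recovers the clusters. The factor $\omega$ is thus a feature of the algorithm.

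For fixed $d$ and $n\to\infty$, a mean degree of order $\log n$ is known to connect a random geometric graph on a cube (Penrose, 2003). That makes a positive answer plausible, but does not say how $n$ must compare with $d$. High-dimensional results include the percolation threshold of Penrose (1996) and the expansion bounds on the sphere of Liu et al. (2023); they do not concern cluster recovery. Two of our tools are borrowed. Exploring a component point by point is classical for random graphs (Karp, 1990), and our boundary estimate adapts the conductance argument of Lovász and Simonovits (1993) for the ball walk.

As a by-product, we obtain the same guarantee for the ordinary and mutual $k$-nearest neighbor graphs, for which Chaudhuri et al. (2014) also require $\alpha\ge\sqrt2$.

**Outline.** Section 2 fixes the notation. Section 3 gives the recovery result and its applications, and Section 4 the lower bound. The proofs are in Section 5, up to four lemmas established in the Appendix.

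## 2 Mathematical background and notation

### 2.1 Probabilistic framework

We work under the following assumption.

- **(A)** The points $X_1,\ldots,X_n$, $n\ge2$, are independent, with a common law $P$ having a Lebesgue density $f$ on $\mathbb R^d$.

No regularity of $f$ is required. We write $B(x,r)$ for the closed Euclidean ball, $|D|$ for the Lebesgue measure of $D$, and $A_\sigma=\{x:\operatorname{dist}(x,A)\le\sigma\}$. An *$h$-chain* is a finite sequence of points whose consecutive distances are at most $h$. The letter $c$ denotes positive absolute constants that may change from line to line.

### 2.2 Salient clusters

Following Chaudhuri and Dasgupta (2010), two nonempty sets $A,A'$ are *$(\sigma,\epsilon)$-separated* if there is a set $S$ that meets every continuous path from $A$ to $A'$ and satisfies

$$
\sup_{S_\sigma}f\le(1-\epsilon)\lambda,\qquad\text{where }\ \lambda:=\inf_{A_\sigma\cup A'_\sigma}f>0 .
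$$

We call $\lambda$ the *level* of the pair. A graph *resolves* $(A,A')$ if the sample points of $A$ all belong to one of its components, the same holds for $A'$, and no component meets both sets.

### 2.3 Balls and isoperimetry

With $V_0=1$, standard bounds on the Gamma function give

$$
\sqrt d/3\le V_{d-1}/V_d\le\sqrt d,\qquad V_d^{1/d}\le\sqrt{2\pi e/d}.\tag{4}
$$

If $U$ is uniform on the unit ball, its first coordinate $U_1$ has density $(V_{d-1}/V_d)(1-t^2)^{(d-1)/2}$ on $[-1,1]$. Its even moments are at most those of $N(0,1/d)$, so that

$$
\mathbb E\,e^{\langle y,U\rangle}\le e^{\|y\|^2/(2d)},\qquad y\in\mathbb R^d.\tag{5}
$$

We use two known results. The first is contained in Portier (2021, Theorem 7), where it is derived from Vapnik's inequality (Anthony and Shawe-Taylor, 1993).

**Theorem 1.** *Under (A), with probability at least $1-\delta$, every closed ball $B$ with $nP(B)>8d\log(12n/\delta)$ contains a sample point.*

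The second is a standard consequence of the Gaussian isoperimetric inequality (Sudakov and Tsirelson, 1974; Borell, 1975).

**Theorem 2.** *Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$. If the Borel sets $S_1,S_2$ are at distance at least $t$, then*

$$
\gamma\big(\mathbb R^d\setminus(S_1\cup S_2)\big)\ge\sqrt{2/\pi}\;t\,\min\{\gamma(S_1),\gamma(S_2)\}.
$$

## 3 Recovery with a logarithmic number of neighbors

### 3.1 Statement of the result

For $\lambda>0$, define the deterministic radius $r(\lambda)$ by

$$
V_d\,r(\lambda)^d\,\lambda=(1+\epsilon/2)\,k/n .
$$

**Theorem 3.** *There is an absolute constant $C_1$ with the following property. Suppose that (A) holds, $\alpha\in[1,2]$, $\epsilon,\delta\in(0,1)$ and $C_1\epsilon^{-2}\log(n/\delta)\le k\le n$. Then, with probability at least $1-\delta$, simultaneously for all $\sigma>0$ and all $(\sigma,\epsilon)$-separated connected sets $A,A'$ whose level $\lambda$ satisfies*

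$$
n\ \ge\ \frac{(1+\epsilon/2)\,k}{V_d\,\lambda\,(\omega\sigma/40)^d},\tag{6}
$$

*the graph $G_{r(\lambda)}$ resolves $(A,A')$.*

The main ingredient is a connectivity statement for random geometric graphs, in which $\Delta$ plays the role of a mean degree.

**Proposition 1.** *There is an absolute constant $C_0$ with the following property. Suppose that (A) holds, $\delta\in(0,1)$ and $\Delta\ge C_0\log(n/\delta)$. Put $L=12\sqrt{1+d/\log\Delta}$. Then, with probability at least $1-\delta$, for every $h>0$ and every connected set $A$ such that*

$$
f\ge\frac{\Delta}{nV_dh^d}\quad\text{on }A_{(L+2)h},
$$

*any two sample points of $A$ are joined by an $h$-chain of sample points of $A_{(L+2)h}$.*

### 3.2 Discussion and remarks

**Sketch of the proof.** Consider two nearby sample points and a ball of radius $Lh$ around them. By (2), the region covered from either point is unlikely to stop growing before it fills two thirds of that ball. The two regions then overlap, and a sample point in the overlap joins the two components. Theorem 1 allows us to repeat this along a connected set. The radii $\hat r_k(X_i)$ are finally compared with $r(\lambda)$.

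**Comparison with the uniform approach.** The test functions $g_j$ involve unions of arbitrarily many balls, so the Vapnik–Chervonenkis bound that Portier (2021) uses for his process does not apply to them. But each $g_j$ is known before the set $E_j$ is inspected, and an exponential martingale takes the place of that bound. The class of balls is needed only at radius $2h$, where the gain $2^d$ in volume absorbs its dimension. This is why $d$ does not appear in the condition on $k$.

**The role of $\alpha$.** Every fixed $\alpha>1$ gives $\omega\ge\sqrt{\log\alpha}$, so that (6) is within a factor exponential in $d$ of (1). In this respect $\sqrt2$ is not a threshold. Our numerical constants are not optimized, and for $\alpha\ge\sqrt2$ the constant in (1) is better than ours.

### 3.3 Applications

**Wishart's method.** When $k\ge3$ we have $\omega\ge d^{-1/2}$. Taking $\delta=n^{-2}$ in Theorem 3 and using the Borel–Cantelli lemma answers the question of Chaudhuri and Dasgupta.

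**Corollary 1.** *Let $\alpha=1$ and $\epsilon\in(0,1)$. Suppose that $k=k_n\ge3C_1\epsilon^{-2}\log n$ and $k_n/n\to0$. Almost surely, for all large $n$, some $G_r$ resolves each $(\sigma,\epsilon)$-separated pair of connected sets whose level satisfies*

$$
n\ge\frac{2k}{V_d\lambda}\Big(\frac{40\sqrt d}{\sigma}\Big)^d .
$$

*In particular, every fixed such pair is eventually resolved.*

**Nearest neighbor graphs.** Let $G_r^{\min}$ and $G_r^{\max}$ have the same vertices as $G_r$, with an edge when $\|X_i-X_j\|$ is at most $\alpha$ times the minimum, respectively the maximum, of $\hat r_k(X_i)$ and $\hat r_k(X_j)$. For $\alpha=1$ these are subgraphs of the mutual and of the ordinary nearest neighbor graph, induced by those vertices.

**Corollary 2.** *In the setting of Theorem 3, suppose also that $f\le\Lambda$ and $k\ge2\kappa C_1\log(n/\delta)$ for some $\kappa\ge1$. Define $\omega$ with $k/(2\kappa)$ in place of $k$. Then the conclusion of Theorem 3 holds for both $G^{\min}_{r(\lambda)}$ and $G^{\max}_{r(\lambda)}$, for all pairs with $\lambda\ge\Lambda/\kappa$.*

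## 4 Lower bound on the sample size

### 4.1 Statement of the result

We now show that $\omega$ cannot be removed from (6).

**Theorem 4.** *There is an absolute constant $C_2$ with the following property. Let $\alpha\in[1,2]$ and $\delta\in(0,1)$, and suppose that*

$$
\omega\le1/5,\qquad k\ge C_2\log(n/\delta),\qquad n\ge(40/\omega)^d\,k\log(n/\delta).
$$

*Then there are a density $f$, a number $\sigma>0$ and $(\sigma,1/2)$-separated connected sets $A,A'$ whose level satisfies*

$$
n\ \ge\ \frac{4k}{V_d\,\lambda\,(10\,\omega\sigma)^d},\tag{7}
$$

*such that, with probability at least $1-\delta$, there is no $r>0$ for which $G_r$ resolves $(A,A')$.*

### 4.2 Discussion and remarks

**Sketch of the proof.** The set $A$ consists of two balls joined by a bridge of width $\sigma$, while $A$ and $A'$ are separated by a much wider region of half the density. In high dimension, a step of length $r$ tends to move a point away from the axis of the bridge. Choosing among $k\alpha^d$ neighbors compensates for this only if $\sigma$ is at least of order $r/\omega$. Below that width, the tree crosses the valley before it crosses the bridge.

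**The price of $\alpha=1$.** Take $\alpha=1$, $k=\lceil C_2d\log n\rceil$, $n=d^d$ and $\delta=1/2$. The assumptions of Theorem 4 hold for large $d$. The method can then fail with a sample larger than the right-hand side of (1) by the factor

$$
\Big(\frac{d}{400\log k}\Big)^{d/2}.
$$

More generally, fix $a\in(0,1)$. Within the range of $n$ and $k$ in Theorem 4, a guarantee of the form (1), with $a\sigma$ in place of $\sigma/2$, requires $k\alpha^d\ge\exp(a^2d/100)$. So the exponential $k$ in the earlier analysis of $\alpha=1$ is unnecessary for consistency, but necessary for that sample size.

**Scope.** Conditions (6) and (7) agree up to an absolute constant in front of $\omega\sigma$, which we do not determine. Theorem 4 concerns this algorithm and is not a minimax bound. Its lower limit on $n$ is mild: since $V_d\lambda\sigma^d\le1$, inequality (7) cannot hold unless $n\ge4k(10\omega)^{-d}$.

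## 5 Proofs of the main results

### 5.1 Proof of Proposition 1

We take $C_0$ large enough for $\Delta$ to exceed any absolute constant that appears below. Let $\Omega=B(0,L)$ and $N(z)=B(z,1)\cap\Omega$. Define the *flow* out of a Borel set $D\subset\Omega$ by

$$
F(D)=\frac1{V_d}\int_D|N(z)\setminus D|\,dz .
$$

**Step (i): exploring a component.** Let $\Pi$ be a Poisson process on $\Omega$ with constant intensity $m/V_d$. For $x\in\Omega$, let $D(x)$ be the union of the sets $N(y)$, where $y$ ranges over $x$ and the points of $\Pi$ joined to $x$ by a $1$-chain in $\Pi\cup\{x\}$. The next lemma is the deviation bound for the process in (2).

**Lemma 1.** *For all $x\in\Omega$ and $s>0$,*

$$
\mathbb P\Big(mF(D(x))\ge4|D(x)|\ \text{ and }\ F(D(x))\ge sV_d\Big)\le e^{-sm/4}.
$$

**Step (ii): bounding the flow.** The second lemma is deterministic.

**Lemma 2.** *There is an absolute constant $c_0>0$ with the following property. Suppose that $12\le L\le17\sqrt d$. If $D\subset\Omega$ contains a ball $B(x,1)$ with $\|x\|\le5$, and $|D|\le\frac23|\Omega|$, then*

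$$
F(D)\ge c_0L^{-1}e^{-d/L^2}|D|\qquad\text{and}\qquad F(D)\ge c_0V_d .
$$

**Step (iii): joining two sample points.** For $x\ne x'$, call $h$ *admissible* if $h\ge\|x-x'\|/5$ and $f\ge\Delta/(nV_dh^d)$ almost everywhere on $B(x,Lh)$. These conditions are closed in $(x,x',h)$. Hence, if some $h$ is admissible, there is a smallest one, $h^*(x,x')$, and it is a measurable function of $(x,x')$.

Fix $i\ne j$ and condition on $X_i=x$ and $X_j=x'$, assuming that $h^*$ exists. We claim that, except with probability $4e^{-c\Delta}$, these two points are joined by an $h^*$-chain of sample points in $B(x,Lh^*)$.

After translating and scaling, we may assume that $x=0$, $h^*=1$ and $\|x'\|\le5$. Then $1\ge P(\Omega)\ge L^d\Delta/n$. It follows that $n\ge\Delta$ and $d\le\log n\le\Delta$.

A Poisson variable with mean $n/2$ exceeds $n-2$ with probability at most $e^{-n/20}\le e^{-\Delta/20}$. Outside an event of that probability, the other $n-2$ sample points can therefore be coupled so as to contain a Poisson process of intensity $nf/2$. By thinning, they then contain two independent Poisson processes $\Pi$ and $\Pi'$ on $\Omega$, each of intensity $m/V_d$ with $m=\Delta/4$.

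The definition of $L$ gives $12\le L\le17\sqrt d\le17\sqrt\Delta$ and $e^{-d/L^2}\ge\Delta^{-1/144}$. Thus

$$
m\,c_0L^{-1}e^{-d/L^2}\ge c_0\Delta^{1/3}/68\ge4 .
$$

By Lemma 2, the event $|D(x)|\le\frac23|\Omega|$ is contained in the event of Lemma 1 with $s=c_0$. It has probability at most $e^{-c_0m/4}$, and the same is true for $x'$. Outside these two events,

$$
|D(x)\cap D(x')|\ge|\Omega|/3\ge V_d/3 .
$$

The independent process $\Pi'$ then has a point in this intersection, except with probability $e^{-m/3}$. Such a point joins $x$ to $x'$, which proves the claim.

**Step (iv): end of the proof.** By a union bound, the conclusion of Step (iii) holds for all ordered pairs with probability at least $1-4n^2e^{-c\Delta}\ge1-\delta/2$. Intersect this event with that of Theorem 1, applied with $\delta/2$.

Let $h$ and $A$ be as in the statement, and let $X_i,X_j\in A$. Since $A$ is connected, it contains an $h$-chain $y_0=X_i,\ldots,y_p=X_j$. For each $l$,

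$$
nP(B(y_l,2h))\ge2^d\Delta\ge2d\Delta>8d\log(24n/\delta).
$$

So $B(y_l,2h)$ contains a sample point $Z_l$, and we choose $Z_0=X_i$ and $Z_p=X_j$. We have $\|Z_l-Z_{l+1}\|\le5h$ and $B(Z_l,Lh)\subset A_{(L+2)h}$. If $Z_l\ne Z_{l+1}$, then $h$ is admissible for this pair, so $h^*\le h$. Step (iii) joins the two points by an $h$-chain of sample points in $B(Z_l,Lh)$. Concatenating these chains completes the proof. ∎

### 5.2 Proof of Theorem 3

**Step (i): replacing the random radii.** Let $p_i=P(B(X_i,\hat r_k(X_i)))$.

**Lemma 3.** *If $\epsilon\in(0,1)$ and $\epsilon k\ge8$, then with probability at least $1-2ne^{-c\epsilon^2k}$,*

$$
(1-\epsilon/2)\,k/n<p_i<(1+\epsilon/2)\,k/n\qquad\text{for all }i .
$$

On this event, $X_i$ is a vertex of $G_r$ whenever $P(B(X_i,r))\ge(1+\epsilon/2)k/n$. It is not a vertex whenever $P(B(X_i,r))\le(1-\epsilon/2)k/n$.

Let $\Delta=k\alpha^d$. For $C_1$ large, the events of Lemma 3 and Proposition 1 hold together with probability at least $1-\delta$, and we work on their intersection. Let $A,A'$ be as in the statement, and put $r=r(\lambda)$. Then (6) reads $r\le\omega\sigma/40$.

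**Step (ii): separation.** Suppose that a path in $G_r$ goes from $A$ to $A'$. The corresponding polygonal line meets $S$, so one of its vertices $X_i$ is within distance $\alpha r/2\le r$ of $S$. Then $B(X_i,r)\subset S_\sigma$, and

$$
P(B(X_i,r))\le(1-\epsilon)(1+\epsilon/2)\,k/n\le(1-\epsilon/2)\,k/n .
$$

Hence $X_i$ is not a vertex of $G_r$, a contradiction.

**Step (iii): end of the proof.** Put $h=\alpha r$. Since $\omega^2=\min\{1,d^{-1}\log\Delta\}$, we have $L\le17/\omega$. Therefore

$$
(L+2)h+r\le(2L+5)r\le40r/\omega\le\sigma .\tag{8}
$$

On $A_\sigma$ we have $f\ge\lambda\ge\Delta/(nV_dh^d)$. By Proposition 1, any two sample points of $A$ are joined by an $h$-chain of sample points of $A_{(L+2)h}$. By (8), every sample point $X_i$ of that set satisfies $B(X_i,r)\subset A_\sigma$, so it is a vertex of $G_r$. The chain is thus a path in $G_r$. The same argument applies to $A'$. ∎

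### 5.3 Proof of Corollary 2

We have $G_r^{\min}\subset G_r^{\max}\subset G_r$. Separation is therefore inherited from Step (ii) above, and it suffices to prove connectedness in $G_r^{\min}$.

Define $r_1$ by $V_dr_1^d\Lambda=k/(2n)$. Then $r_1\le r(\lambda)$, and on the event of Lemma 3 all the radii $\hat r_k(X_i)$ exceed $r_1$. Any two vertices at distance at most $h=\alpha r_1$ are thus adjacent in $G_r^{\min}$. With $\Delta=k\alpha^d/(2\kappa)$, we have $\lambda\ge\Lambda/\kappa=\Delta/(nV_dh^d)$. Step (iii) above applies with these values of $h$ and $\Delta$. ∎

### 5.4 Proof of Theorem 4

Let $\Delta=k\alpha^d$, so that $\omega^2=d^{-1}\log\Delta$. For $C_2$ large, the assumptions give $30\le d\le\log n$ and $\alpha\le e^{\omega^2}\le1.05$. Set

$$
\sigma=\frac1{10\,\omega},\qquad Q=\frac{18}{\omega},\qquad T=\lceil4\log(n/\delta)\rceil,\qquad\lambda=\frac{4\Delta}{nV_d}.
$$

Since $10\,\omega\sigma=1$, inequality (7) holds.

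**Step (i): the density.** Let $e_1$ be the first basis vector, and put $a_0=-(T+2Q)e_1$, $a_1=0$ and $a_2=4Qe_1$. Let $f=\lambda$ on

$$
H=B(a_0,Q)\cup[a_0,a_1]_\sigma\cup B(a_1,Q)\cup B(a_2,Q),
$$

and $f=\lambda/2$ on $[a_1,a_2]_Q\setminus H$. Both sets lie in $[a_0,a_2]_Q$. By (4), their total mass is at most

$$
\lambda V_dQ^d\big(1+\sqrt d\,(T+6)\big)\le(40/\omega)^d\,k\log(n/\delta)/n\le1 .
$$

Spread the remaining mass uniformly on a ball contained in $\{x_1>6Q\}$, and set $f=0$ elsewhere. Define

$$
A=B(a_0,1)\cup[a_0,a_1]\cup B(a_1,1),\qquad A'=B(a_2,1).
$$

Then $A_\sigma\cup A'_\sigma\subset H$. The hyperplane $S=\{x_1=2Q\}$ meets every path from $A$ to $A'$, and $f\le\lambda/2$ on $S_\sigma$. So the pair is $(\sigma,1/2)$-separated, with level $\lambda$.

Except with probability $3e^{-4\Delta}\le\delta/4$, each of the three balls $B(a_j,1)$ contains a sample point.

**Step (ii): the valley is crossed at $r_0=1/\alpha$.** The set $A''=B(a_1,1)\cup[a_1,a_2]\cup B(a_2,1)$ is connected. Since $L+4\le Q$, we have $f\ge\lambda/2$ on $A''_{L+3}$.

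Apply Proposition 1 with $h=1$, and Lemma 3 with $\epsilon=1/2$. Except with probability $\delta/2$, the sample points of $A''$ are joined by $1$-chains in $A''_{L+2}$. Every sample point $X_i$ of $A''_{L+2}$ is a vertex of $G_{r_0}$, because

$$
P(B(X_i,r_0))\ge V_dr_0^d\lambda/2=2k/n .
$$

Hence, for every $r\ge r_0$, some component of $G_r$ meets both $A$ and $A'$.

**Step (iii): the bridge is not crossed.** Write $x=(x_1,x_\perp)$. On the slab $\Sigma=\{-Q-T<x_1<-Q\}$, we have $f=\lambda\mathbb 1\{\|x_\perp\|\le\sigma\}$.

**Lemma 4.** *For $j\ge1$, the expected number of $1$-chains made of $j+1$ distinct sample points in $\Sigma$ is at most $n\,e^{d/16}e^{-j}$.*

A path from $B(a_0,1)$ to $B(a_1,1)$ with edges of length at most $1$ contains $T-1$ consecutive vertices in $\Sigma$. By Lemma 4 with $j=T-2$, such a path exists with probability at most $e^2n^{17/16}(\delta/n)^4\le\delta/4$. When there is none, the sample points of $A$ do not lie in one component of $G_r$ for any $r\le r_0$. Together with Step (ii), this rules out every $r$. ∎

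## Appendix: Proofs of the lemmas

### A.1 Proof of Lemma 1

Let $\nu$ be $m/V_d$ times Lebesgue measure on $\Omega$, and write $D=D(x)$. Start with $R_0=N(x)$. At step $j\ge0$, put $W_j=R_j\setminus(E_0\cup\dots\cup E_{j-1})$, and proceed as follows.

- If $\Pi$ has a point in $W_j$, let $x_{j+1}$ be the one with the smallest first coordinate. Let $E_j$ be the part of $W_j$ where the first coordinate is at most that of $x_{j+1}$, and set $R_{j+1}=R_j\cup N(x_{j+1})$.
- Otherwise, set $E_j=W_j$ and stop.

The procedure stops after finitely many steps. The last $R_j$ equals $D$, and the sets $E_j$ partition $D$. By induction and the Mecke equation (Last and Penrose, 2017, Theorem 4.1), conditionally on the steps before $j$, the restriction of $\Pi$ to the complement of $E_0\cup\dots\cup E_{j-1}$ is Poisson with mean measure $\nu$.

Define $u_j(z)=\nu(N(z)\setminus R_j)/m\in[0,1]$ and

$$
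M_j=\exp\Big(\int_{E_j}(1-e^{-u_j})\,d\nu-u_j(x_{j+1})\Big).
$$

The last term is omitted at the final step, and $M_j=1$ afterwards. Let $\nu_j$ have density $e^{-u_j}$ with respect to $\nu$, and let $W_j^z=\{y\in W_j:y_1\le z_1\}$. Given the past, the point $x_{j+1}$ falls in $dz$ with probability $e^{-\nu(W_j^z)}\nu(dz)$, and no point is found with probability $e^{-\nu(W_j)}$. The conditional expectation of $M_j$ is therefore

$$
\int_{W_j}e^{-\nu_j(W_j^z)}\,\nu_j(dz)+e^{-\nu_j(W_j)} .
$$

This equals $1$, because it is the total probability of the same experiment for a Poisson process with mean measure $\nu_j$. By Fatou's lemma, $M=\prod_jM_j$ satisfies $\mathbb EM\le1$.

The terms $u_j(x_{j+1})=\nu(R_{j+1}\setminus R_j)/m$ have sum at most $|D|/V_d$. Moreover, $1-e^{-u}\ge u/2$ on $[0,1]$ and $R_j\subset D$, so that

$$
\sum_j\int_{E_j}(1-e^{-u_j})\,d\nu\ \ge\ \frac1{2m}\int_D\nu(N(z)\setminus D)\,\nu(dz)=\frac{mF(D)}{2V_d}.
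$$

On the event in the statement, we obtain

$$
\log M\ge\frac{mF(D)/2-|D|}{V_d}\ge\frac{mF(D)}{4V_d}\ge\frac{sm}4 .
$$

Markov's inequality concludes. ∎

### A.2 Proof of Lemma 2

**Volume of $N(z)$.** Let $z\in\Omega\setminus\{0\}$ and $t=\|z\|$. If $\|u\|\le1$ and $\langle u,z/t\rangle\le-1/(2L)$, then

$$
\|z+u\|^2\le t^2-t/L+1\le L^2,
$$

by convexity in $t\in[0,L]$. Hence $|N(z)|/V_d\ge\mathbb P(U_1\ge1/(2L))$, and this also holds for $z=0$.

Integrate the density of $U_1$ over the interval of length $1/(4\sqrt d)$ that starts at $1/(2L)$. There it is at least $(\sqrt d/3)e^{-dt^2}$, with $dt^2\le d/(2L^2)+1/8$. This gives

$$
|N(z)|\ge\ell V_d,\qquad\text{where }\ \ell=\tfrac1{14}e^{-d/(2L^2)}.
$$

**Isoperimetry in $\Omega$.** Let $R(t)=\gamma(B(0,t))^{1/d}$. The map $y\mapsto LR(\|y\|)\,y/\|y\|$ sends $\gamma$ to the uniform law on $\Omega$, a classical device (see Ledoux, 2001). If $\varphi(t)$ is the Gaussian density at radius $t$, then

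$$
V_dt^d\varphi(t)\le\gamma(B(0,t))\le V_dt^d\varphi(0).
$$

The lower bound gives $R'(t)\le R(t)/t$. The upper bound and (4) give $R(t)/t\le\sqrt{e/d}$. So the map is $L\sqrt{e/d}$-Lipschitz. By Theorem 2, if $S_1,S_2\subset\Omega$ are at distance at least $\ell/(2\sqrt d)$, then

$$
|\Omega\setminus(S_1\cup S_2)|\ge\frac{\ell}{5L}\min\{|S_1|,|S_2|\}.\tag{9}
$$

**First inequality.** Define

$$
S_1=\{z\in D:|N(z)\setminus D|<\ell V_d/4\},\qquad S_2=\{z\in\Omega\setminus D:|N(z)\cap D|<\ell V_d/4\},
$$

and $S_3=\Omega\setminus(S_1\cup S_2)$. For $z\in S_1$ and $z'\in S_2$,

$$
\ell V_d/2\le|N(z)\cap D|-|N(z')\cap D|\le|B(z,1)\setminus B(z',1)|\le V_{d-1}\|z-z'\|.
$$

By (4), the sets $S_1$ and $S_2$ are at distance at least $\ell/(2\sqrt d)$, so (9) applies.

Note that $|\Omega\setminus D|\ge|D|/2$. If $S_1$ fills at most half of $D$, or $S_2$ at most half of $\Omega\setminus D$, then $|S_3|\ge|D|/4$. Otherwise (9) gives $|S_3|\ge\ell|D|/(20L)$. The latter bound thus holds in all cases. By Fubini's theorem,

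$$
2V_dF(D)=\int_D|N(z)\setminus D|\,dz+\int_{\Omega\setminus D}|N(z)\cap D|\,dz\ge\frac{\ell V_d}4|S_3|.
$$

Hence $F(D)\ge\ell^2|D|/(160L)$, which is the first inequality.

**Second inequality.** Let $w=|D|/V_d\ge1$. If $w>e^{d/64}/3$, the first inequality and $12\le L\le17\sqrt d$ give

$$
F(D)\ge c\,d^{-1/2}e^{d/64-d/144}\,V_d\ge cV_d .
$$

Suppose now that $w\le e^{d/64}/3$, and put $K(z)=|B(z,1)\cap D|/V_d$. Two unit balls whose centers are more than $1/2$ apart intersect inside a ball of radius $\sqrt{15/16}$. Their intersection thus has volume at most $e^{-d/32}V_d$. Splitting the double integral according to whether $\|y-y'\|\le1/2$, we find

$$
\int K^2=\frac1{V_d^2}\int_D\int_D|B(y,1)\cap B(y',1)|\,dy\,dy'\le|D|\big(2^{-d}+we^{-d/32}\big)\le2w^2e^{-d/32}V_d\le\frac{V_d}4 .
$$

By the Cauchy–Schwarz inequality, $\int_{B(x,1)}K\le V_d/2$. Since $B(x,1)\subset D$ and $B(x,2)\subset\Omega$,

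$$
F(D)\ge\int_{B(x,1)}(1-K)\ge V_d/2 .\qquad∎
$$

### A.3 Proof of Lemma 3

Given $X_i$, the variables $P(B(X_i,\|X_j-X_i\|))$, $j\ne i$, are independent and uniform on $[0,1]$, because $P$ has a density. The variable $p_i$ is the $(k-1)$-th smallest of them. For $p\in[0,1]$, it follows that

$$
\mathbb P(p_i\le p)=\mathbb P\big(\mathrm{Bin}(n-1,p)\ge k-1\big).
$$

Take $p=(1\pm\epsilon/2)k/n$; if this exceeds $1$, the corresponding bound is trivial. Since $\epsilon k\ge8$, the binomial mean lies on the appropriate side of $k-1$, at distance at least $\epsilon k/4$. The variance is at most $2k$. Bernstein's inequality bounds each of the two failure probabilities by $e^{-c\epsilon^2k}$, and a union bound over $i$ concludes. ∎

### A.4 Proof of Lemma 4

Let $\beta=d/(16\sigma^2)=\frac{25}4\log\Delta$, which is at most $d/4$ because $\omega\le1/5$. Put $\psi(x)=\exp(-\beta\|x_\perp\|^2)$, and let $U$ be uniform on the unit ball. By (4) and $d\ge30$,

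$$
\mathbb P(\|U_\perp\|^2\le1/2)\le2\sqrt d\;2^{-(d-1)/2}\le e^{-d/4}.
$$

Hence $\mathbb Ee^{-2\beta\|U_\perp\|^2}\le2e^{-\beta}$. For $\|x_\perp\|\le\sigma$, the Cauchy–Schwarz inequality and (5) yield

$$
\frac{\mathbb E\,\psi(x+U)}{\psi(x)}\le\Big(\mathbb Ee^{-4\beta\langle x_\perp,U_\perp\rangle}\Big)^{1/2}\Big(\mathbb Ee^{-2\beta\|U_\perp\|^2}\Big)^{1/2}\le\sqrt2\,e^{4\beta^2\sigma^2/d-\beta/2}=\sqrt2\,\Delta^{-25/16}.
$$

Since $nf\le4\Delta/V_d$ on $\Sigma$, it follows for such $x$ that

$$
n\int_{B(x,1)\cap\Sigma}\psi(y)f(y)\,dy\le4\sqrt2\,\Delta^{-9/16}\psi(x)\le e^{-1}\psi(x),\tag{10}
$$

provided that $C_2$ is large. The expected number of chains is at most

$$
n^{j+1}\int_{\Sigma^{j+1}}\prod_{l=0}^jf(y_l)\prod_{l=1}^j\mathbb 1\{\|y_l-y_{l-1}\|\le1\}\,dy_0\cdots dy_j .
$$

Wherever the integrand is nonzero, $1\le e^{\beta\sigma^2}\psi(y_j)=e^{d/16}\psi(y_j)$. Insert this factor and apply (10) successively to $y_j,\ldots,y_1$. As $\int\psi f\le1$, the result is at most $n\,e^{d/16}e^{-j}$. ∎
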